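\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Lap}{\mathcal{L}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\fr}{\operatorname{fr}}
\newcommand{\conv}{\operatorname{Conv}}
\newcommand{\spin}{\mathrm{Spin}^c}
\newcommand{\wX}{\widetilde X}

\begin{document}

\title[Floer homology, Hilbert series, and the HOMFLY polynomial]{Sutured Floer homology, Hilbert series, and the HOMFLY polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $\spin$ structures that support the sutured Floer homology of a Seifert surface complement form a finite set of points in an affine space. We show that for any minimal genus Seifert surface of an alternating knot, the Hilbert series of this set, with signs supplied by the Seifert form, gives the maximal $z$-degree part of the HOMFLY polynomial. The same holds for hyperbolic homogeneous links, and for all non-split homogeneous links if the surface comes from a homogeneous diagram. This describes those HOMFLY coefficients without reference to a diagram. A main step is to prove that for alternating knots and hyperbolic homogeneous links, the support is convex and independent of the surface, which settles two questions of Juh\'asz, K\'alm\'an, and Rasmussen for these links.
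\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to say what certain coefficients of the HOMFLY polynomial count. The answer involves a Seifert surface and the Floer homology of its complement, but no link diagram.

We normalize the HOMFLY polynomial $P(v,z)$ by $v^{-1}P_+-vP_-=zP_0$ and by the value $1$ on the unknot. A link diagram is \emph{homogeneous} \cite{cromwell} if, within each block of its Seifert graph, all crossings have the same sign. Alternating and positive diagrams are examples. A surface obtained from a connected homogeneous diagram by Seifert's algorithm will be called \emph{standard}. It has a nondegenerate Seifert form, hence minimal genus. If $F$ is a standard surface for $L$, then $b_1(F)$ is the $z$-degree of $P_L$. The coefficient $T_L(v)$ of $z^{b_1(F)}$ is known as the \emph{top} of the HOMFLY polynomial.

K\'alm\'an and Murakami \cite{km} expressed $T_L$ in terms of the Seifert graph, using root polytopes and parking functions. They did so as a step toward two goals: to describe HOMFLY coefficients independently of diagrams, and to find them in Heegaard Floer homology. The relevant Floer group is the sutured Floer homology of the complement $M_F$ of a thickened Seifert surface $F$. (We use $\Z/2$ coefficients.) It is graded by $\spin$ structures, which form an affine copy of $H_1(M_F;\Z)$. We write $S(F)$ for its \emph{support}, the finite set of $\spin$ structures in which it is nonzero.

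Juh\'asz, K\'alm\'an, and Rasmussen \cite{jkr} computed $S(F)$ for standard surfaces. Together with a theorem of K\'alm\'an and Postnikov \cite{kp}, their work recovers $T_L$, for a special alternating link, from the support that belongs to a \emph{different} link. Both that link and the coordinate system in which its support is read are manufactured from a diagram of $L$. Kato \cite{kato} extended the combinatorial formula for the top to all diagrams. The problem of deriving $T_L$ from a Seifert surface of $L$ itself is posed in \cite{jkr}. In \cite{km} it is announced, without a precise statement, that parking functions should be a `rearrangement' of $S(F)$.

Our solution uses only the affine structure of the support and the Seifert form. For a finite subset $S$ of a real affine space, let $\mathcal P_i(S)$ be the space of those functions on $S$ that are restrictions of polynomials of degree at most $i$. The \emph{Hilbert series} of $S$ is
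\[
h_S(q)=\sum_{i\ge0}\bigl(\dim\mathcal P_i(S)-\dim\mathcal P_{i-1}(S)\bigr)\,q^i .
\]
It is an affine invariant that satisfies $h_S(1)=|S|$ and $h_{S\times S'}=h_Sh_{S'}$. If $F$ is a standard surface of a positive diagram, then we will find that
\[
T_L(v)=v^{b_1(F)}\,h_{S(F)}(v^2).
\]
For instance, the positive knots $7_4$ and $9_2$ have isomorphic knot Floer homology, and both supports consist of four points. For $7_4$ these form a parallelogram and for $9_2$ they are collinear. The two tops are $v^2(1+2v^2+v^4)$ and $v^2(1+v^2+v^4+v^6)$.

In general we need signs. When the Seifert form of $F$ is nondegenerate, every $x\in H_1(M_F;\Q)$ is the negative push-off of a rational cycle $x'$ on $F$, and we put
\[
\beta(x,y)=-\lk(x',y)\qquad\text{for }x,y\in H_1(M_F;\Q).
\]
An edge of the polytope $\conv S(F)$, with direction $u$, is \emph{positive} or \emph{negative} according to the sign of $\beta(u,u)$. To treat surfaces that are not standard, we will use the following hypothesis.
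\begin{equation}\label{star}\tag{$*$}
\parbox{.85\linewidth}{The kernel of the homomorphism $\pi_1(S^3\setminus L)\to\Z$ that sends each oriented meridian to $1$ contains no copy of $\Z^2$.}
\end{equation}
Hyperbolic links and fibered links satisfy \eqref{star}. The property passes to connected sums, where the kernel is the free product of the kernels of the summands. By Menasco's work \cite{menasco}, it therefore holds for every alternating knot.

\begin{thm}\label{thm:main}
Let $L$ be a non-split homogeneous link and $F$ a minimal genus Seifert surface for $L$. Assume that $F$ is standard or that $L$ satisfies \eqref{star}. Then $S(F)$ is a product $S_+\times S_-$ in which all edges of $\conv S_+$ are positive and all edges of $\conv S_-$ are negative, and
\[
T_L(v)=(-1)^{b_-}\,v^{b_+-b_-}\;h_{S_+}(v^2)\;h_{S_-}(v^{-2}).
\]
\end{thm}

The factors $S_\pm$ are intrinsic: they are the lattice points of the faces spanned by the positive and by the negative edges at any vertex. The numbers $b_\pm$ are the total first Betti numbers of the positive and the negative blocks of a homogeneous diagram. Their sum is $b_1(F)$, and for a knot, their difference is twice the Ozsv\'ath--Szab\'o concordance invariant \cite{abe,lewark}. Thus for an alternating knot and \emph{any} of its minimal genus Seifert surfaces, nothing on the right hand side depends on a diagram.

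The proof has two parts. The first one gives a precise meaning to the rearrangement mentioned above. Let $G$ be a $2$-connected plane bipartite graph with set of regions $R$ and directed dual $G^*$. It is the Seifert graph of a positive special alternating link $L_G$, with standard surface $F_G$. By \cite{jkr}, the set $S(F_G)$ can be identified with a subset of $\Z^R$. Let $x_r$, for $r\in R$, be the coordinates.

\begin{thm}\label{thm:basis}
Fix any root $r_0\in R$. The monomials $\prod_{r\ne r_0}x_r^{\pi(r)}$, where $\pi$ runs over those parking functions of $G^*$ that have $\sum\pi(r)\le i$, form a basis of $\mathcal P_i(S(F_G))$.
\end{thm}

Here we combine a spanning argument of Postnikov and Shapiro \cite{ps} with a count of points. This method comes from zonotopal algebra. When all vertices in one color class of $G$ have valence two, the resulting Hilbert series is essentially known, see Holtz and Ron \cite{hr} and Reineke, Rhoades, and Tewari \cite{rrt}.

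The second part is topological and takes more work. Alternating links may have minimal genus Seifert surfaces that do not come from alternating diagrams \cite{hs}, and for general knots the support does depend on the surface \cite{altman}. According to \cite{jkr}, unpublished work of Webb shows that the standard surfaces of an alternating link have isomorphic supports. It is asked in \cite{jkr} whether a non-standard surface of an alternating link can have different Floer homology, and whether one of a homogeneous link can have a non-convex support. For minimal genus surfaces and under \eqref{star}, both answers are negative.

\begin{thm}\label{thm:indep}
Let the link $L$ satisfy \eqref{star} and have a standard surface $F$. If $F'$ is any minimal genus Seifert surface for $L$, then there is an affine isomorphism $S(F')\cong S(F)$ that preserves the signs of edges. The set $S(F')$ contains every lattice point of its convex hull, and the Floer homology is one-dimensional at each of these points.
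\end{thm}

One of the intermediate results also lets the HOMFLY polynomial certify that a Seifert surface is unique. For homogeneous links this refines the criteria that use only the rank $|T_L(1)|$, cf.\ \cite{juhseif}.

\begin{cor}\label{cor:unique}
Let $L$ be a non-split homogeneous link. If $T_L$, up to a power of $v$, is a unit or is irreducible in $\Z[v^{\pm2}]$, then $L$ has a unique minimal genus Seifert surface up to isotopy.
\end{cor}

We should be clear about what is not achieved. We say nothing about the lower powers of $z$. Also, Theorem~\ref{thm:main} cannot hold verbatim for all knots. If a knot of genus $g>0$ has trivial Alexander polynomial, then the coefficient of $z^{2g}$ vanishes at $v=1$, which a Hilbert series never does.

The paper is organized as follows. Section~\ref{sec:park} contains the proof of Theorem~\ref{thm:basis}. In Section~\ref{sec:standard} we deduce Theorem~\ref{thm:main}, assuming Theorem~\ref{thm:indep}. In Section~\ref{sec:horizontal} we study those minimal genus surfaces that are disjoint from a standard one and obtain Corollary~\ref{cor:unique}. The proof of Theorem~\ref{thm:indep} is postponed until Section~\ref{sec:arbitrary}.

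\section{Parking functions and the support}\label{sec:park}

\subsection{Hypertrees}

Let $G$ be a $2$-connected plane bipartite graph, possibly with multiple edges, with color classes $E$ and $V$ and set of regions $R$. We orient the dual graph $G^*$ so that $E$ lies to the right of each edge. The edges of $G^*$ are then partitioned into directed cycles, one around each element of $E$. For $\varnothing\ne I\subsetneq R$, let $d_I$ be the number of edges of $G^*$ that enter $I$. The same number of edges leave $I$. For $r\in I$, let $d_I(r)$ count those entering edges that end at $r$.

Let $E(I)$ be the set of those elements of $E$ that lie on some region in $I$. Let $\mathcal U_I\subset\R^E$ be spanned by the vectors $\mathbf e-\mathbf e'$, where $e,e'\in E$ lie on a common region in $I$. The function $\mu(I)=\dim\mathcal U_I$ is submodular, and $\mu(I)\le|E(I)|-1$ for $I\ne\varnothing$, with equality for $I=R$. Writing $x_I=\sum_{r\in I}x_r$, the \emph{hypertrees} of the hypergraph $(E,R)$ are the elements of
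\[
S_G=\{\,x\in\Z^R\mid x_I\le\mu(I)\text{ for all }I\subset R,\ \ x_R=|E|-1\,\},
\]
see \cite{hypertutte} or \cite[Section 2]{jkr}.

Each region provides a disk in the handlebody $M_{F_G}$. Intersection numbers with these disks identify $H_1(M_{F_G};\Z)$ with the lattice $\Z^R_0$ of integer vectors whose coordinates sum to zero. We will rely on the following two results.

\begin{thm}[{Juh\'asz--K\'alm\'an--Rasmussen \cite[Theorems 1.1 and 4.1]{jkr}}]\label{thm:jkr}
In these coordinates, $S(F_G)$ is a translate of $\pm S_G$. The Floer homology is one-dimensional at each point of the support, and its Euler characteristic has the same sign at all of them.
\end{thm}

The overall sign of $\pm S_G$ will play no role and we suppress it. Given a root $r_0\in R$, a function $\pi\colon R\setminus\{r_0\}\to\N$ is a \emph{parking function} \cite{ps} if every non-empty $I\subset R\setminus\{r_0\}$ has an element $r$ with $\pi(r)<d_I(r)$. Put $p(q)=\sum_\pi q^{\sum_r\pi(r)}$.

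\begin{thm}[K\'alm\'an--Murakami \cite{km}]\label{thm:km}
We have $T_{L_G}(v)=v^{b_1(G)}p(v^2)$.
\end{thm}

By \cite{fjr}, the total Euler characteristic of the Floer homology of $M_F$ is, up to sign, the determinant of a Seifert matrix of $F$. So is $T_L(1)$. Hence the two theorems imply
\begin{equation}\label{eq:count}
|S_G|=p(1).
\end{equation}

\begin{lem}\label{lem:width}
For $\varnothing\ne I\subsetneq R$, the values of $x_I$ on $S_G$ lie among $d_I$ consecutive integers.
\end{lem}

\begin{proof}
The inequalities for $I$ and for $R\setminus I$ give
\[
|E|-|E(R\setminus I)|\le x_I\le|E(I)|-1.
\]
This interval contains $|E(I)\cap E(R\setminus I)|$ integers. For each $e$ in the intersection, the directed cycle around $e$ enters $I$. As these cycles are edge-disjoint, there are at most $d_I$ of them.
\end{proof}

\subsection{A monomial basis}

The next lemma is a special case of the results in \cite[Section 5]{ps}. We include the argument because it is short.

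\begin{lem}\label{lem:span}
Let $\mathcal I\subset\R[x_r\mid r\ne r_0]$ be the ideal generated by the powers $x_I^{d_I}$, where $\varnothing\ne I\subset R\setminus\{r_0\}$. Modulo $\mathcal I$, each monomial is a linear combination of monomials $x^\pi$ of the same degree, where the $\pi$ are parking functions.
\end{lem}

\begin{proof}
First fix $I$ and consider polynomials in the variables $x_r$, $r\in I$. Put $\ell=x_I$, $d=d_I$, and $m=\prod_{r\in I}x_r^{d_I(r)}$, so that $\deg m=d$. Let $\partial^m$ be the differential operator that corresponds to $m$. If $e\ge d$ and $\ell$ does not divide $g$, then
\[
\partial^m(\ell^eg)\equiv e(e-1)\cdots(e-d+1)\,\ell^{e-d}g\not\equiv0\pmod{\ell^{e-d+1}}.
\]
Thus every nonzero multiple of $\ell^d$ contains a monomial divisible by $m$. In other words, in each degree the projection from the multiples of $\ell^d$ to the multiples of $m$ is injective. The two spaces have equal dimension, so it is also onto. Hence modulo $\ell^d$, each multiple of $m$ is a combination of monomials of the same degree that are not divisible by $m$.

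Now call a non-empty set $I\subset R\setminus\{r_0\}$ \emph{bad} for the monomial $x^a$ if $a_r\ge d_I(r)$ for all $r\in I$. There is no bad set exactly when $a$ is a parking function. Since $d_I(r)$ can only decrease as $I$ grows, a union of bad sets is bad. Let $I$ be the largest bad set for $x^a$ and rewrite $\prod_{r\in I}x_r^{a_r}$ as above. We obtain monomials $x^c$ so that $c=a$ outside of $I$, and $I$ is not bad for $x^c$. If $J$ is bad for $x^c$, then $I\cup J$ is bad for $x^a$, whence $J\subsetneq I$. Induction on the size of the largest bad set finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:basis}]
On $S_G$, the coordinate $x_{r_0}$ is an affine function of the others, so we may omit it. By Lemma~\ref{lem:width}, a product of $d_I$ factors of the form $x_I-c$ vanishes on $S_G$. Therefore each homogeneous element of $\mathcal I$ of degree $i$ restricts to an element of $\mathcal P_{i-1}(S_G)$. By Lemma~\ref{lem:span} and induction on $i$, the monomials $x^\pi$ of degree at most $i$ span $\mathcal P_i(S_G)$. For large $i$ this space has dimension $|S_G|$, which by \eqref{eq:count} is the number of all parking functions. So the $x^\pi$ are linearly independent on $S_G$.
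\end{proof}

In particular $h_{S_G}=p$, and Theorem~\ref{thm:km} becomes
\begin{equation}\label{eq:special}
T_{L_G}(v)=v^{b_1(G)}\,h_{S(F_G)}(v^2).
\end{equation}

\begin{ex}
Let $G=K_{3,2}$ with $|E|=3$. Then $S_G$ consists of the points $(1,1,0)$, $(1,0,1)$, and $(0,1,1)$. The parking functions are $(0,0)$, $(1,0)$, and $(0,1)$, and they yield the basis $1,x_{r_1},x_{r_2}$ for the functions on this triangle. The Hilbert series is $1+2q$, in agreement with $T_{L_G}=v^2+2v^4$.
\end{ex}

\section{The HOMFLY polynomial and standard surfaces}\label{sec:standard}

The boundary of $M_F$ consists of the negative and positive push-offs of $F$. We call these the \emph{bottom} $F^-$ and the \emph{top} $F^+$ of $M_F$. They meet along the \emph{sutures}. We say that $F$ is \emph{nondegenerate} if it is connected and has a nondegenerate Seifert form. In that case $H_*(M_F,F^\pm;\Q)=0$. We may then compute $-\beta(x,y)$ as the linking number of disjoint representatives in $M_F$, provided that $x$ is represented on the bottom or $y$ is represented on the top. Up to sign and transposition, the matrix of $\beta$ on $H_1(M_F;\Z)$ is the inverse of a Seifert matrix.

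Let us work out $\beta$ for $F_G$. Consider the cycle in $F_G$ that goes around the region $r$. Its push-off crosses the plane of the diagram once at each edge of $r$, alternately through $r$ and, in the opposite direction, through the neighboring region. After reversing all edges of $G^*$ if necessary, the class of the push-off is therefore $\pm\Lap\mathbf r$, where $\Lap$ is the Laplacian
\[
(\Lap\varphi)(a)=\sum_{b\to a}\bigl(\varphi(a)-\varphi(b)\bigr),\qquad\varphi\in\R^R.
\]
The linking number of the same cycle with $y\in\Z_0^R$ is $\pm y_r$. Neither sign depends on $r$, and each positive crossing contributes $-1/2$ to the self-linking of the cycle. Hence
\begin{equation}\label{eq:beta}
\beta(x,y)=\langle\varphi,y\rangle,\qquad\text{where }\Lap\varphi=x.
\end{equation}
Since $\langle\varphi,\Lap\varphi\rangle=\frac12\sum_{b\to a}(\varphi(a)-\varphi(b))^2$, the form $\beta$ is positive definite. The mirror image of $F_G$ has an isomorphic support and a negative definite form.

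Next, let $F$ be a Murasugi sum of $F_1$ and $F_2$. That is, a sphere divides $S^3$ into balls $B_1$ and $B_2$, we have $F_i=F\cap B_i$, and $F_1\cap F_2$ is a $2n$-gon on the sphere whose sides lie alternately in $\partial F_1$ and $\partial F_2$. We choose the indices so that the negative side of the polygon faces $B_1$. The rest of the sphere is a disk $D\subset M_F$, bounded by $2n$ arcs that lie alternately on the bottom and on the top. It cuts $M_F$ into the pieces $M_F\cap B_i$, which are isotopic in $S^3$ to $M_{F_i}$. The disk $D$ becomes part of the top of $M_{F_1}$ and part of the bottom of $M_{F_2}$. In particular,
\[
H_1(M_F)=H_1(M_{F_1})\oplus H_1(M_{F_2}).
\]

\begin{lem}\label{lem:sum}
If $F_1$ and $F_2$ are nondegenerate, then so is $F$. The form $\beta$ of $F$ restricts to those of $F_1$ and $F_2$, and $\beta(x,y)=0$ for $x\in H_1(M_{F_1})$, $y\in H_1(M_{F_2})$.
\end{lem}

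\begin{proof}
The Seifert matrix of $F$ is block triangular, which gives the first claim. Rational classes in the first summand can be represented on $F^-\cap B_1$, and those in the second on $F^+\cap B_2$. The other claims follow by computing with such representatives, because cycles in different balls do not link.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:indep}, we may assume that $F$ is standard. Then $F$ is an iterated Murasugi sum of the surfaces that belong to the blocks of the Seifert graph \cite{cromwell}. Apart from disks, these are of the form $F_G$ or mirror images of such. Under Murasugi sum, the Floer homology is a tensor product and the support is a direct product \cite[Section 1]{jkr}. Let $S_+$ and $S_-$ be the products of the supports of the positive and of the negative blocks, respectively. By \eqref{eq:beta} and Lemma~\ref{lem:sum}, their edges have the required signs.

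By a theorem of Murasugi and Przytycki \cite{mp}, the polynomial $T_L$ is the product of the tops of the blocks. Taking the mirror image replaces $v$ with $-v^{-1}$. Now the formula follows from \eqref{eq:special} and the multiplicativity of the Hilbert series.
\end{proof}

\section{Horizontal surfaces}\label{sec:horizontal}

\subsection{Lower sets and torsion}

Let $F$ be a nondegenerate Seifert surface for $L$. Then the Alexander polynomial of $L$ is nonzero and has degree $b_1(F)$. So all Seifert surfaces of $L$ are connected and have Euler characteristic at most $\chi(F)$.

Let $X$ be the exterior of $L$ and $\wX$ its infinite cyclic cover. It is a stack of copies of $M_F$, and we let $t$ be the deck transformation that moves one layer up. We write $X_k=t^kX_0$ for the union of all layers below the $k$'th one, and identify $M_F$ with the layer between $X_0$ and $X_1$. The inclusion of each lift of $F$ induces an isomorphism on rational homology. We put $\A=H_1(\wX;\Q)=H_1(M_F;\Q)$.

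A \emph{lower set} is a $3$-dimensional PL submanifold $U\subset\wX$, closed as a subset, so that $X_k\subset U\subset X_l$ for some $k$ and $l$, and $U$ meets each component of $\partial\wX$ in a half-cylinder. Its frontier $\fr U$ is a compact surface. We denote the closure of its complement by $U^c$. The lower set is \emph{tight} if $\fr U$ is connected and $\chi(\fr U)=\chi(F)$.

\begin{lem}\label{lem:tight}
If $U$ and $U^c$ are connected, then so is $\fr U$, and $\chi(\fr U)\le\chi(F)$. If $U$ is tight, then the inclusions of $\fr U$, $U$, and $U^c$ into $\wX$ induce isomorphisms on rational homology.
\end{lem}

\begin{proof}
Each class in $\A$ can be represented arbitrarily far down, so it has zero intersection number with every component of $\fr U$. If there were two components, then some loop would cross one of them exactly once. Next, a homology between a representative far down and one far up cuts $\fr U$ in a third representative. Thus $H_1(\fr U;\Q)\to\A$ is onto, which gives the inequality. In the case of equality, the group
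\[
H_*(\wX,\fr U;\Q)=H_*(U,\fr U;\Q)\oplus H_*(U^c,\fr U;\Q)
\]
vanishes.
\end{proof}

Let $Y'\subset Y$ be subpolyhedra of $\wX$ so that $Y\setminus Y'$ has compact closure and $H_*(Y,Y';\Q)=0$. Then the chain complex of the pair, with twisted coefficients in the fraction field of $\Z[\A]$, is acyclic. Its Reidemeister torsion $\tau(Y,Y')$ is defined up to multiplication by $\pm\A$, and we write $\doteq$ for equality in this sense. We use the following standard properties \cite{turaev}.
\begin{enumerate}
\item[(T1)] Torsion is invariant under excision, and $\tau(Y,Y'')\doteq\tau(Y,Y')\,\tau(Y',Y'')$.
\item[(T2)] If $U'\subset U$ are tight, then $\tau(U,U')\in\Z[\A]$. Indeed, $U$ is obtained from $U'$ by attaching equally many $1$- and $2$-handles, so the torsion is a determinant.
\item[(T3)] If $\tau(Y,Y')\in\Z[\A]$, then any two of its monomials differ by a class in the image $\Gamma$ of $H_1(\overline{Y\setminus Y'};\Z)$. Indeed, cells can be lifted so that all boundary matrices have entries in $\Z[\Gamma]$.
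\end{enumerate}
Friedl, Juh\'asz, and Rasmussen \cite{fjr} proved that $\tau(M_F,F^-)$ is the $\spin$-graded Euler characteristic of the Floer homology of $M_F$.

A \emph{horizontal surface} in $M_F$ is the frontier $\Sigma$ of a tight set $U$ with $X_0\subset U\subset X_1$. We allow it to touch the top and the bottom, since a small push makes it a minimal genus Seifert surface that is disjoint from $F$. Let $N$ and $N'$ be the parts of $M_F$ below and above $\Sigma$, respectively. The \emph{lower torsion} $\tau(U,X_0)$ and the \emph{upper torsion} $\tau(X_1,U)$ of $\Sigma$ have the product $\tau(M_F,F^-)$. By Lemma~\ref{lem:tight}, a rational cycle in $N$ is homologous below $\Sigma$ to one on the bottom. Hence
\begin{equation}\label{eq:link}
\beta(x,y)=-\lk(x,y)\quad\text{for cycles $x$ below $\Sigma$ and $y$ above $\Sigma$.}
\end{equation}

\subsection{Atoms}

\begin{defn}
An \emph{atom} is a $2$-connected plane bipartite graph with at least four edges and no multiple edges, in which the only regions that contain both endpoints of an edge are the two regions adjacent to that edge.
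\end{defn}

\begin{lem}\label{lem:atoms}
Every standard surface is an iterated Murasugi sum of disks, Hopf bands, surfaces $F_G$ where $G$ is an atom, and mirror images of the latter.
\end{lem}

\begin{proof}
We use induction on the number of edges of the Seifert graph $G$, which we may assume to be $2$-connected. Suppose that a third region contains both endpoints of the edge $\varepsilon$. Then $\varepsilon$ and an arc across that region form a circle. It divides $G$ into two smaller graphs $G_1$ and $G_2$ that share $\varepsilon$. Rotate the Seifert disks at the two ends of $\varepsilon$ by a quarter turn about $\varepsilon$, in opposite directions, so as to flatten the band between them. Now the two disks and the band lie on the sphere that meets the plane perpendicularly along our circle. This displays $F_G$ as a Murasugi sum of $F_{G_1}$ and $F_{G_2}$.

If there is no such $\varepsilon$, then $G$ is an atom or it has two parallel edges. In the latter case these are adjacent to the same two regions, so they are the only edges and the surface is a Hopf band.
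\end{proof}

For an edge $\varepsilon$ of $G$ between the regions $r$ and $r'$, put $u_\varepsilon=\pm(\mathbf r-\mathbf r')$. These vectors generate $\Z_0^R$.

\begin{lem}\label{lem:short}
Let $\varepsilon$ and $\varepsilon'$ be edges of the atom $G$. Then $\conv S_G$ has an edge parallel to $u_\varepsilon$, and $|\beta(u_\varepsilon,u_{\varepsilon'})|<1$.
\end{lem}

\begin{proof}
Let $\varepsilon$ join $e\in E$ to $w\in V$. Let $r=r_1,r_2,\ldots,r_k=r'$ be the regions around $w$, and let $e_i\ne e$ be the other endpoint of the edge at $w$ that separates $r_i$ from $r_{i+1}$. Put $I=\{r_2,\ldots,r_{k-1}\}$. Then $\mathbf e_1-\mathbf e_{k-1}\in\mathcal U_I$, so that $\mathbf e-\mathbf e_1$ lies in both $\mathcal U_{I\cup\{r\}}$ and $\mathcal U_{I\cup\{r'\}}$. It does not lie in $\mathcal U_I$, because no region in $I$ contains $e$. Thus
\[
c=\mu(I\cup\{r\})+\mu(I\cup\{r'\})-\mu(I)-\mu(I\cup\{r,r'\})>0.
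\]
Take a linear functional whose largest coefficients are those on $I$, followed by equal coefficients at $r$ and $r'$, with no other ties. By the greedy algorithm for submodular functions, it is maximized along an edge of $\conv S_G$ whose endpoints differ by $c\,u_\varepsilon$.

For the second claim, let $\Lap\varphi=\mathbf r-\mathbf r'$. If $\varphi$ is maximal at some $a\ne r$, then it is also maximal at every $b$ with $b\to a$. As $G^*$ is strongly connected, $\varphi$ is maximal at $r$. Likewise it is minimal at $r'$. By \eqref{eq:beta}, it suffices to show that $\varphi(r)-\varphi(r')<1$.

Suppose that the dual of $\varepsilon$ points to $r$. (Otherwise, argue with the minimum.) Then $\varphi(r)-\varphi(r')$ is one of the non-negative terms in the sum $(\Lap\varphi)(r)=1$. If it equals $1$, then the other terms vanish, and just one edge of $G^*$ enters the set where $\varphi$ is maximal. That gives a cut of size two in $G^*$, that is, a multiple edge in $G$, which is a contradiction.
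\end{proof}

\begin{lem}\label{lem:prime}
If $G$ is an atom, then for each horizontal surface in $M_{F_G}$, either the lower or the upper torsion is a unit.
\end{lem}

\begin{proof}
Let $g,g'\in\Z[\Z^R_0]$ be the two torsions. Let $\Gamma$ and $\Gamma'$ be the images of $H_1(N;\Z)$ and $H_1(N';\Z)$ in $\Z_0^R$. By \eqref{eq:link} we have $\beta(\Gamma,\Gamma')\subset\Z$. By Theorem~\ref{thm:jkr}, the product $gg'$ is the sum of the points of $S_G$, up to a unit.

Write $u=u_\varepsilon$ multiplicatively and restrict this factorization to the edge of $\conv S_G$ found in Lemma~\ref{lem:short}. We get that $1+u+\cdots+u^c$ is the product of two polynomials in $u$ with nonzero constant terms. Up to units, they consist of some of the terms of $g$ and of $g'$, respectively. One of the two has a nonzero linear term. So by (T3), we have $u_\varepsilon\in\Gamma$ or $u_\varepsilon\in\Gamma'$.

If $u_\varepsilon\in\Gamma$ and $u_{\varepsilon'}\in\Gamma'$, then $\beta(u_\varepsilon,u_{\varepsilon'})$ is an integer, hence zero by Lemma~\ref{lem:short}. As $\beta$ is definite, the spans of the two kinds of vectors meet only in $0$. But any two edges of $G^*$ lie on a common cycle, and a cycle with edges of both kinds would give a nonzero vector in both spans. Thus only one kind occurs. Let us assume that $\Gamma=\Z^R_0$. The other case is the same, with $\Lap$ and $\Lap^T$ exchanged.

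Suppose that $g'$ has two distinct monomials, with difference $y\in\Gamma'$. The Newton polytope of $gg'$ is the sum of those of $g$ and $g'$, and all of its lattice points belong to $S_G$. So $y$ is also the difference of two points of $S_G$. Write $y=\Lap^T\psi$. By \eqref{eq:beta}, the number $\beta(x,y)=\langle x,\psi\rangle$ is an integer for all $x\in\Z_0^R$. Hence we may take $\psi$ to be integer-valued. If $I\subsetneq R$ is the set where $\psi$ is maximal, then
\[
y_I=\sum_{a\in I}\ \sum_{a\to b}\bigl(\psi(a)-\psi(b)\bigr)\ge d_I,
\]
contrary to Lemma~\ref{lem:width}. So $g'$ is a monomial, and its coefficient is necessarily $\pm1$.
\end{proof}

\subsection{Sums of atoms}

Let $F$ be an iterated Murasugi sum as in Lemma~\ref{lem:atoms}, with atoms $G_1,\ldots,G_m$. Then $M_F$ is a handlebody. Each atom contributes a direct summand $\Lambda_j$ of $H_1(M_F;\Z)$. Let $f_j\in\Z[\Lambda_j]$ be the sum of the points of its support. By Lemma~\ref{lem:short}, the differences of the monomials of $f_j$ generate $\Lambda_j$.

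\begin{prop}\label{prop:horizontal}
We have $\tau(M_F,F^-)\doteq f_1\cdots f_m$. For each horizontal surface $\Sigma\subset M_F$ there is a set $J\subset\{1,\ldots,m\}$ so that the lower torsion of $\Sigma$ is $\prod_{j\in J}f_j$, and
\[
\beta(\Lambda_i,\Lambda_j)=0\quad\text{whenever }i\in J\text{ and }j\notin J.
\]
\end{prop}

\begin{proof}
For a disk or a Hopf band, all torsions involved are units. For an atom, use Theorem~\ref{thm:jkr} and Lemma~\ref{lem:prime}. We proceed by induction. Let $F$ be a Murasugi sum of $F_1$ and $F_2$, with $B_1$, $B_2$, and $D$ as in Section~\ref{sec:standard}. We cut $\Sigma$ along $D$, in the manner of Gabai \cite{gabai}.

Push $\Sigma$ off the top and the bottom. It is incompressible and $M_F$ is irreducible, so we may assume that $\Sigma\cap D$ consists of $n$ arcs and no circles. These cut $D$ into $n+1$ disks, each of which lies in $N$ or in $N'$. Put
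\[
\Sigma_1=(\Sigma\cap B_1)\cup(D\cap N)\qquad\text{and}\qquad\Sigma_2=(\Sigma\cap B_2)\cup(D\cap N').
\]
The surface $\Sigma_i$ has no closed components, and it is bounded by the sutures of $M_{F_i}$. The parts of $M_{F_i}$ below and above it are $N\cap B_i$ and $N'\cap B_i$. In particular $\Sigma_i$ is a Seifert surface for $\partial F_i$, so it is connected and $\chi(\Sigma_i)\le\chi(F_i)$. On the other hand,
\[
\chi(\Sigma_1)+\chi(\Sigma_2)=(\chi(\Sigma)+n)+(n+1)-2n=\chi(F)+1=\chi(F_1)+\chi(F_2).
\]
Hence both $\Sigma_i$ are horizontal. Let $J$ be the union of the two sets of atoms that they provide by the inductive hypothesis.

Apply (T1) to $F^-\subset F^-\cup(N\cap B_1)\subset N$. This shows that the lower torsion of $\Sigma$ is the product of the lower torsions of $\Sigma_1$ and $\Sigma_2$, that is, $\prod_{j\in J}f_j$. When $\Sigma$ is parallel to the top, the same computation gives $\tau(M_F,F^-)\doteq f_1\cdots f_m$.

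Now let $i\in J$ and $j\notin J$, where $G_i$ is an atom of $F_a$ and $G_j$ is an atom of $F_b$. By (T3), applied to the lower torsion of $\Sigma_a$, each $x\in\Lambda_i$ is represented in $N\cap B_a$. By (T3), applied to the upper torsion of $\Sigma_b$, each $y\in\Lambda_j$ is represented in $N'\cap B_b$. According to \eqref{eq:link}, we have to show that these representatives have linking number zero. If $a\ne b$, then they lie in different balls. If $a=b$, then the claim follows from \eqref{eq:link} and the inductive hypothesis for $\Sigma_a$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:unique}]
Let $F$ be a standard surface. By the standard case of Theorem~\ref{thm:main}, each atom contributes a non-unit factor $h_{S_{G_j}}(v^{\pm2})$ to $T_L$. So $m\le1$. By Proposition~\ref{prop:horizontal}, one side of any horizontal surface carries the entire torsion, and therefore has Floer homology of dimension at least $|S(F)|$. The Floer homology of $M_F$ has dimension $|S(F)|$, and it is the tensor product of those of the two sides \cite[Proposition 8.6]{juhdec}. Thus the other side has one-dimensional Floer homology, which makes it a product \cite[Theorem 9.7]{juhdec}.

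Hence every minimal genus Seifert surface that is disjoint from $F$ is isotopic to $F$. This suffices, because any two minimal genus Seifert surfaces are connected by a sequence of such surfaces in which consecutive members are disjoint \cite{kakimizu}.
\end{proof}

\section{Arbitrary minimal genus Seifert surfaces}\label{sec:arbitrary}

In this section we prove Theorem~\ref{thm:indep}. Let $L$, $F$, and $F'$ be as in its statement, and let us keep the notation of Section~\ref{sec:horizontal}. We will compare $F'$ to $F$ by cutting and pasting in the infinite cyclic cover. This technique is due to Kakimizu \cite{kakimizu}, see also \cite{psch}. The picture that emerges, in which the atoms are shifted by various powers of $t$, is close in spirit to the invariance of guts proved by Agol and Zhang \cite{az}. What we need in addition is that the shifted atoms remain homologically independent, and linking numbers will provide that.

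Isotope $F'$ in $X$ so that it is transverse to $F$, the two boundaries are disjoint, and the number of intersection circles is minimal. As $X$ is irreducible and both surfaces are incompressible, all circles are essential in both surfaces. Let $U$ be a tight lower set whose frontier is a lift of $F'$. Then $t^{-1}U\subset U$, and the part between the two is a copy of $M_{F'}$. Note that $\wX$ is irreducible and that $\pi_1(\wX)$ is the kernel in \eqref{star}.

\begin{lem}\label{lem:annuli}
Fix $k$ and cut $\fr U$ along $\fr X_k$. None of the circles of intersection is adjacent, on both of its sides, to annular pieces that are disjoint from $\partial\wX$.
\end{lem}

\begin{proof}
Let $A$ be such a piece, say in $X_k$. As $H_1(X_k;\Q)$ is carried by loops far down, $A$ separates $X_k$. It cuts off a compact part $K$, which is disjoint from $\partial\wX$. Lemma~\ref{lem:tight}, applied to the closure of $X_k\setminus K$, gives $\chi(K\cap\fr X_k)\ge0$. Thus $A'=K\cap\fr X_k$ is an annulus and $\partial K=A\cup A'$ is a torus. It is compressible by \eqref{star}. It does not lie in a ball, because the core of $A$ is essential in $\wX$. So $K$ is a solid torus, around which the core of $A$ winds $p\ge1$ times.

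We claim that $p\ge2$. Otherwise $K$ is a product region between $A$ and $A'$. Any lift of $F$ or $F'$ that enters $K$ does so along incompressible annuli. For lifts of $F$ these have both ends on $A$, and for lifts of $F'$, both ends on $A'$. Each such annulus cuts off a smaller product region of the same kind. An innermost one embeds in $X$, and an isotopy across it removes two circles from $F\cap F'$. This contradicts minimality.

The same applies to pieces in $X_k^c$. Suppose now that the circle $\gamma$ is adjacent to two such annuli. Then $\gamma=x^p=y^{p'}$ with $x\in\pi_1(X_k)$, $y\in\pi_1(X_k^c)$, and $p,p'\ge2$. An essential simple closed curve on an orientable surface is not a proper power, so neither $x$ nor $y$ lies in $\pi_1(\fr X_k)$. By the normal form theorem for amalgamated products, no nonzero power of $xy$ lies there either. As $xy$ commutes with $\gamma$, the two generate a copy of $\Z^2$, contrary to \eqref{star}.
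\end{proof}

\begin{lem}\label{lem:meet}
For every $k$, the lower sets $U\cap X_k$ and $U\cup X_k$ are tight.
\end{lem}

\begin{proof}
The set $U\cap X_k$ has a connected complement. It has one non-compact component $U_\wedge$, and its other components are disjoint from $\partial\wX$. By Lemma~\ref{lem:tight}, its frontier consists of a connected surface with $\chi\le\chi(F)$ and possibly some closed surfaces. The same is true of $U\cup X_k$, as we see by considering its complement.

The two frontiers are assembled from the pieces into which $\fr U$ and $\fr X_k$ cut each other, so their Euler characteristics add up to $2\chi(F)$. Since the intersection circles are essential, no closed component is a sphere. Hence $U_\wedge$ is tight, the other non-closed component also has Euler characteristic $\chi(F)$, and all closed components are tori made of annular pieces. It remains to rule out these tori. By symmetry between the two ends of $\wX$, it suffices to do so for a torus $\Theta\subset\fr(U\cup X_k)$.

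The compact region bounded by $\Theta$ lies outside of $U\cup X_k$, so $[\Theta]$ is nonzero in $H_2(U\cup X_k;\Q)$. By Lemma~\ref{lem:tight}, the rational Mayer--Vietoris sequence reads
\[
0\to H_2(U\cup X_k)\xrightarrow{\ \partial\ }H_1(U\cap X_k)\to H_1(U)\oplus H_1(X_k),
\]
and the last map is injective on the summand $H_1(U_\wedge)$. Thus $\partial[\Theta]$ does not lie in that summand. This class is represented by the intersection circles that lie on $\Theta$. So one of them lies on a compact component of $U\cap X_k$, that is, on a torus in $\fr(U\cap X_k)$. Of the two pieces of $\fr U$ adjacent to this circle, one belongs to each torus. This contradicts Lemma~\ref{lem:annuli}.
\end{proof}

Put $U_k=U\cap X_k$. These tight sets interpolate between our two surfaces: $U_k=X_k$ for $k\ll0$ and $U_k=U$ for $k\gg0$. We have
\[
U_k\subset U_{k+1}\subset tU_k,
\]
and $U_k$ lies in the interior of $tU_k$. So $\fr U_k$ projects to a minimal genus Seifert surface, whose complement lifts to the part between $U_k$ and $tU_k$. That surface is nondegenerate by Lemma~\ref{lem:tight}, and it defines a form $\beta_k$ on $\A$. In what follows, linking numbers of cycles in $\wX$ are those of their projections to $S^3$.

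\begin{lem}\label{lem:sameform}
The form $\beta$ is $t$-invariant, and $\beta_k=\beta$ for all $k$. In particular, $F$ and $F'$ define the same form on $\A$.
\end{lem}

\begin{proof}
Push the frontiers of $U_k$, $U_{k+1}$, and $tU_k$ slightly apart. Represent $x\in\A$ between the first two, and $y\in\A$ between the last two. Two applications of \eqref{eq:link} give
\[
\beta_k(x,y)=-\lk(x,y)=\beta_{k+1}(y,tx).
\]
If we use a parallel copy of $\fr U_k$ in place of $\fr U_{k+1}$, we get $\beta_k(x,y)=\beta_k(y,tx)$. Hence $\beta_{k+1}=\beta_k$ and $\beta_k(x,y)=\beta_k(tx,ty)$. For $k\ll0$, the form $\beta_k$ is a translate of $\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:indep}]
We first compute the torsion of $M_{F'}$. Put $W_k=U_{k+1}\cup X_k$. This set is connected, and by Lemma~\ref{lem:meet}, so is $W_k^c=(U\cup X_k)^c\cup X_{k+1}^c$. Counting pieces gives
\[
\chi(\fr W_k)+\chi(\fr U_k)=\chi(\fr U_{k+1})+\chi(\fr X_k),
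\]
so $W_k$ is tight. Its translate $t^{-k}W_k$ lies between $X_0$ and $X_1$ and thus defines a horizontal surface $\Sigma_k\subset M_F$. Let $J_k$ be the corresponding set of atoms from Proposition~\ref{prop:horizontal}. It contains all atoms for $k\ll0$ and it is empty for $k\gg0$.

Because $t^{-1}U\subset U$, we have $t^{-1}W_{k+1}\subset W_k$. In other words, $\Sigma_{k+1}$ lies below $\Sigma_k$. As the $f_j$ are pairwise coprime non-units, (T1) and (T2) imply $J_{k+1}\subset J_k$. For each $j$, let $k_j$ be the largest $k$ with $j\in J_k$. Then
\begin{equation}\label{eq:layer}
\tau(W_k,t^{-1}W_{k+1})\doteq\prod_{k_j=k}t^k(f_j).
\end{equation}
By excision, $\tau(U_{k+1},U_k)\doteq\tau(W_k,X_k)$. Hence for $k_0\ll0$,
\[
\tau(U,X_{k_0})\doteq\prod_{k\ge k_0}\tau(W_k,X_k)\quad\text{and}\quad
\tau(t^{-1}U,X_{k_0})\doteq\prod_{k\ge k_0}\tau(t^{-1}W_{k+1},X_k).
\]
Dividing, we find that the torsion of $M_{F'}$ is
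\begin{equation}\label{eq:torsion}
\tau(U,t^{-1}U)\doteq\prod_{j=1}^m t^{k_j}(f_j).
\end{equation}

Put $\Lambda_j'=t^{k_j}\Lambda_j$. We claim that
\begin{equation}\label{eq:triangular}
\beta(\Lambda'_i,\Lambda'_j)=0\quad\text{whenever }k_i<k_j.
\end{equation}
Let $Y_k$ be the closure of
\[
W_k\setminus t^{-1}W_{k+1}=(U\setminus t^{-1}U)\cap(X_{k+1}\setminus X_k).
\]
Write $k=k_i$ and $l=k_j$, and let $x\in\Lambda_i$, $y\in\Lambda_j$. By \eqref{eq:layer} and (T3), the classes $t^kx$ and $t^ly$ are represented by cycles $\xi$ and $\eta$ in the interiors of $Y_k$ and $Y_l$, respectively. We compute their linking number in two ways.

In $M_F$, the cycle $t^{-l}\eta$ lies below $\Sigma_{k+1}$ and $t^{-k}\xi$ lies above it. As $j\in J_{k+1}$ and $i\notin J_{k+1}$, Proposition~\ref{prop:horizontal} and \eqref{eq:link} give $\lk(\xi,\eta)=-\beta(y,x)=0$. On the other hand, consider the tight sets $t^{-1}U_{l+1}\subset U_l\subset U_{l+1}$. The cycle $\xi$ lies between the first two and $\eta$ lies between the last two. By \eqref{eq:link} and Lemma~\ref{lem:sameform}, we have $\beta(t^kx,t^ly)=-\lk(\xi,\eta)$. This proves \eqref{eq:triangular}.

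Choose a basis in each $\Lambda_j'$ and form the Gram matrix of $\beta$ on the combined list of vectors. By \eqref{eq:triangular}, it is block triangular when we group the atoms by the value of $k_j$. Within each group, by the $t$-invariance of $\beta$ and Lemma~\ref{lem:sum}, it is again block triangular for a suitable order of the atoms. The diagonal blocks are, up to sign and transposition, the inverse Seifert matrices of the atoms. Hence the determinant is
\begin{equation}\label{eq:gram}
\pm\prod_j|S_{G_j}|^{-1}=\pm|S(F)|^{-1}.
\end{equation}
In particular it is nonzero, so the sum $\Lambda'=\Lambda_1'+\cdots+\Lambda_m'$ is direct. It follows that the polynomial \eqref{eq:torsion} has $|S(F)|$ terms, all with the same coefficient $\pm1$. Its support is the image of $S(F)$ under the linear isomorphism that acts as $t^{k_j}$ on $\Lambda_j$. Each edge of $\conv S(F)$ is parallel to a vector in one of the $\Lambda_j$, so by Lemma~\ref{lem:sameform}, this isomorphism preserves the signs of edges.

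The Floer homologies of $M_F$ and $M_{F'}$ have the same total dimension. Indeed, both are isomorphic to the extremal summand of the Floer homology of $L$. (See \cite[Theorem 1.5]{juhdec} for knots. For links, apply \cite[Theorem 1.3]{juhdec} in the same way to $X$ with meridional sutures.) That dimension is $|S(F)|$, and the Euler characteristic \eqref{eq:torsion} already accounts for all of it. Therefore $S(F')$ is the support of \eqref{eq:torsion}, and the Floer homology is one-dimensional at each of its points.

Finally, $S(F')$ contains all points of its convex hull that lie in the appropriate coset of $\Lambda'$. So it remains to show that $\Lambda'$ is a direct summand of $H_1(M_{F'};\Z)$. It is contained in that lattice, being generated by differences of points of $S(F')$. Let $\nu$ be its index in the smallest direct summand $\Lambda''$ that contains it. By \eqref{eq:gram}, the Gram determinant of $\Lambda''$ is $\pm1/(\nu^2|S(F)|)$. But this is a minor of the inverse of a Seifert matrix of $F'$, an integer matrix of determinant $\pm|S(F)|$. By Jacobi's formula for complementary minors, it is an integer multiple of $1/|S(F)|$. Hence $\nu=1$ and the proof is complete.
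\end{proof}

\end{document}
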